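\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{conjecture}[subsection]{Conjecture}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{rem}[subsection]{Remark}
\newtheorem{pg}[subsection]{}
\numberwithin{equation}{subsection}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\gr}{\mathrm{gr}}

\begin{document}

\title[Motives and Independence of $\ell$ for Threefolds]{Motives and Independence of $\ell$ for Threefolds in Positive Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

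\begin{abstract}
Let $X$ be a threefold, possibly singular and not proper, over an algebraically closed field of positive characteristic. Suppose that $X$ is normal and uniruled, or that it has arbitrary singularities and unirational components. We construct functorial motives $M^i(X)$ and $M^i_c(X)$, for every $i$, which realize the weight-graded $\ell$-adic cohomology of $X$ for all $\ell$ at once. For an arbitrary threefold we do the same for cohomology with support in a point. It follows that the Betti numbers and the characteristic polynomials of endomorphisms are independent of $\ell$ in every degree, and that the integral cohomology is torsion-free for almost all $\ell$. We do not settle the global problem for all threefolds. We show that a solution for smooth open threefolds would already make semisimplicity of Frobenius on $H^2$ of every smooth projective surface independent of $\ell$.
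\end{abstract}

\maketitle

\section{Introduction}

\begin{pg}
Fix an algebraically closed field $k$ of characteristic $p>0$. The letter $\ell$ always denotes a prime different from $p$. A \emph{variety} is a reduced separated $k$-scheme of finite type, and a \emph{threefold} is a variety of dimension three. We write $H^i_{(c)}$ in statements about both $H^i$ and $H^i_c$, and in the second case morphisms are understood to be proper. If the groups $H^i_{(c)}(X,\Z_\ell)$ are the realizations of a single motive, one expects the following.
\end{pg}

\begin{conjecture}\label{conj}
Let $X$ be a variety and $i$ an integer.
\begin{enumerate}
\item For each endomorphism $f$ of $X$, the polynomial
$\det(1-tf^*\mid H^i_{(c)}(X,\Q_\ell))$ lies in $\Q[t]$ and does not depend on $\ell$. In particular, neither does $\dim H^i_{(c)}(X,\Q_\ell)$.
\item The group $H^i_{(c)}(X,\Z_\ell)$ is torsion-free for all but finitely many $\ell$.
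\end{enumerate}
\end{conjecture}

\begin{pg}
For smooth projective $X$ this is due to Deligne \cite{Del}, Katz and Messing \cite{KM}, and Gabber \cite{Gab}. For other varieties even the assertion about dimensions is an old problem; see \cite[p.~28]{Kat} and \cite[3.5]{Ill}. Mannisto \cite{Man} used Picard and Albanese 1-motives to prove (1) for $i=0,1,2d-1,2d$, where $d=\dim X$. With the help of trace formulas he then obtained the remaining degree for surfaces. The theory of 1-motives also controls the parts of weight $0$ and $1$ in each degree \cite{BVK}.

Further cases are tied to questions about algebraic cycles. Van Dobben de Bruyn \cite{vDdB} proved that, over $\overline{\mathbb F}_p$, independence of $\ell$ for all the numbers $\dim H^i_c$ is equivalent to independence of $\ell$ for homological equivalence. The Tate conjecture for abelian varieties \cite{OAI} applies when the motives of all the strata of a resolution are of abelian type. That hypothesis is not known for the surfaces which can occur in the boundary or singular locus of even a rational threefold. The preprint \cite{Sun} announces a proof of the Tate conjecture in positive characteristic; we have not been able to confirm its argument. Neither \cite{OAI} nor \cite{Sun} is used below.
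\end{pg}

\begin{pg}
Our subject is dimension three. Here \cite{Man} leaves the degrees $2$, $3$ and $4$, and a trace formula cannot separate them. We say that the zero-cycles of a smooth projective variety $Y$ are \emph{supported on a curve} if there is a closed subset $C\subset Y$ of dimension at most one such that $CH_0(C_\Omega)_\Q\to CH_0(Y_\Omega)_\Q$ is surjective for every algebraically closed field $\Omega\supset k$.
\end{pg}

\begin{defn}\label{adm}
A threefold $X$ is \emph{admissible} if it satisfies one of the following conditions.
\begin{enumerate}[(I)]
\item Each three-dimensional irreducible component of $X$ has a smooth projective model whose zero-cycles are supported on a curve.
\item All irreducible components of $X$ are uniruled of dimension three, and the singular locus of $X$ has dimension at most one.
\end{enumerate}
\end{defn}

Condition (I) puts no restriction on the singularities. It holds if the three-dimensional components are unirational, or have rationally chain connected smooth projective models. Condition (II) holds for every normal uniruled threefold. Unirational and uniruled are meant in the wide sense, which allows inseparable parametrizations.

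Let $\sH$ be the category of pure motives over $k$ with rational coefficients, taken modulo the cycles which are homologically trivial for every $\ell$. Write $V_\ell$ for the total $\ell$-adic realization, and $\gr^W$ for the graded space of the weight filtration.

\begin{thm}\label{main}
Let $i$ be any integer.
\begin{enumerate}
\item There are contravariant functors $M^i$ and $M^i_c$ from admissible threefolds to $\sH$, with functorial isomorphisms
\[
V_\ell M^i_{(c)}(X)\cong\gr^W H^i_{(c)}(X,\Q_\ell)\qquad\text{for all }\ell.
\]
\item For every threefold $X$ and closed point $x\in X$ there is a motive $M^i_x(X)\in\sH$, with isomorphisms
\[
V_\ell M^i_x(X)\cong\gr^W H^i_x(X,\Q_\ell)\qquad\text{for all }\ell.
\]
These are functorial for morphisms $f:(X_1,x_1)\to(X,x)$ with $f^{-1}(x)=\{x_1\}$.
\item Conjecture \ref{conj} holds in all degrees for every admissible threefold. Its analogue for $H^i_x$ holds for every threefold.
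\end{enumerate}
\end{thm}

\begin{rem}
This falls short of Conjecture \ref{conj} in dimension three: parts (1) and (3) say nothing about the global cohomology of a threefold which is not uniruled, and they omit some non-normal uniruled ones. Theorem \ref{sharpintro} below exhibits one obstacle.
\end{rem}

\subsection{Description of the motives}
The graded pieces of $H^*_{(c)}(X,\Q_\ell)$ are computed by a complex of pure motives, the weight complex of Gillet and Soul\'e \cite{GS} and Bondarko \cite{Bon1}. One would like to take its cohomology, but $\sH$ is not known to be abelian. We show that for admissible $X$ the weight complex is nevertheless homotopy equivalent in $\sH$ to a complex with zero differential.

The complex breaks up into two parts. The first is made of Tate twists of Artin motives and of abelian varieties, and lies in a semisimple category. The second is made of transcendental motives of surfaces, for which no semisimplicity is known. We compute this second part explicitly. Its differentials turn out to be direct sums of zero maps and of maps which are split by a trace.

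The decomposition of the motive of a surface is due to Murre \cite{Mur} and to Kahn, Murre and Pedrini \cite{KMP}. Our treatment of smooth projective threefolds is the method of Bloch and Srinivas \cite{BS}; it was applied to the motives of such threefolds in \cite{dAMS} and \cite{GG}. The passage from ranks of correspondences to Betti numbers is as in \cite{Kat} and \cite{vDdB}. What we add is the computation of the transcendental part of the weight complex.

\subsection{Other results}
Theorem \ref{main} has the following consequences.

\begin{cor}[Corollary \ref{frob} below]
For a threefold over $\mathbb F_q$ which is admissible over $\overline{\mathbb F}_q$, the characteristic polynomial of Frobenius on each $H^i$ and each $H^i_c$ has integer coefficients and is independent of $\ell$. For an arbitrary threefold, the property of being a $\Q_\ell$-homology manifold is independent of $\ell$.
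\end{cor}

For a general threefold, we show in Proposition \ref{tworanks} that all the numbers $\dim\gr^W_wH^i_c$ are independent of $\ell$, apart from four which depend on two ranks. One of these ranks is as hard to control as an arbitrary correspondence between surfaces:

\begin{thm}[Theorem \ref{sharp} below]\label{sharpintro}
Suppose that $\dim H^2_c(U,\Q_\ell)=\dim H^2_c(U,\Q_{\ell'})$ for every smooth quasi-projective threefold $U$. Then every correspondence between smooth projective surfaces has the same rank on $H^2$ for $\ell$ and for $\ell'$. If $k=\overline{\mathbb F}_p$, then Frobenius is semisimple on $H^2$ of such a surface for $\ell$ if and only if it is so for $\ell'$.
\end{thm}

Sections 2 and 3 contain background on pure motives and weight complexes. Section 4 treats surfaces and smooth projective threefolds. The motives are constructed in Sections 5 and 6, and the applications are in Section 7. We use resolution of singularities and of rational maps in dimension at most three \cite{CP} without further comment.

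\section{Preliminaries on Homological Motives}

\begin{pg}
The category $\sH$ is a rigid pseudo-abelian $\Q$-linear tensor category. We write $h(Y)$ for the contravariant motive of a smooth projective variety $Y$, and $\LL$ for the Lefschetz motive. Put
\[
\mathbb D_d(M):=M^\vee\otimes\LL^{\otimes d},
\]
so that $\mathbb D_d\,h(Y)=h(Y)$ when $Y$ has pure dimension $d$. The realization $V_\ell M$ is graded, with pieces $H^w_\ell(M)$. A morphism of $\sH$ is zero if all of its realizations are zero.

We say that $M$ has \emph{weight $w$} if $V_\ell M=H^w_\ell(M)$ for all $\ell$. There are no nonzero morphisms between motives of different weights.
\end{pg}

\begin{lem}\label{trace}
Let $M$ have weight $w$, and let $u$ be an endomorphism of $M$. Then $\det(1-tu\mid V_\ell M)$ lies in $\Q[t]$ and is independent of $\ell$.
\end{lem}

\begin{proof}
By the Lefschetz formula, the trace of $u^n$ is $(-1)^w$ times the intersection number of a cycle representing $u^n$ with the diagonal. These rational numbers determine the polynomial.
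\end{proof}

\begin{pg}\label{catA}
Let $\sA\subset\sH$ be the full subcategory of objects isomorphic to finite sums of motives $\LL^{\otimes m}$ and $h^1(A)\otimes\LL^{\otimes m}$, where $m\in\Z$ and $A$ is an abelian variety. One has
\[
\mathrm{Hom}(h^1(A),h^1(B))=\mathrm{Hom}(B,A)\otimes\Q .
\]
This holds for Chow motives \cite[\S4]{Sch}, and it persists in $\sH$ because homomorphisms act faithfully on Tate modules. By Poincar\'e reducibility, $\sA$ is semisimple abelian. Thus a morphism in $\sA$ has a kernel and an image which are direct summands, and Lemma \ref{trace} shows that its rank in each degree is independent of $\ell$.

Let $Y$ be smooth projective of pure dimension $d$. For $w=0,1,2d-1,2d$, the motive $h(Y)$ has a summand $h^w(Y)\in\sA$ whose realization is $H^w(Y,\Q_\ell)$ \cite{Mur}, \cite[\S4]{Sch}. For a smooth projective surface $S$ one has moreover
\[
h(S)=(\text{an object of }\sA)\oplus t(S),
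\]
where $V_\ell\,t(S)$ is the orthogonal complement of the divisor classes in $H^2(S,\Q_\ell)$ \cite{KMP}. Note that $\mathbb D_2\,t(S)=t(S)$.

Let $\sT$ consist of the direct summands of the motives $t(S)$, with $S$ not necessarily connected. Let $\sB\subset\sH$ be the full subcategory of objects isomorphic to
\begin{equation}\label{dec}
A\oplus T\oplus(T'\otimes\LL),\qquad A\in\sA,\quad T,T'\in\sT .
\end{equation}
\end{pg}

\begin{lem}\label{orth}
There are no nonzero morphisms between summands of different kinds in \eqref{dec}. Hence $\sB$ is the product of the categories $\sA$, $\sT$ and $\sT\otimes\LL$, and it is closed under direct summands.
\end{lem}

\begin{proof}
After twisting and comparing weights, it remains to consider morphisms $\LL\to t(S)$ and $t(S)\to\LL$. Either is given by a $\Q$-divisor on $S$ which is orthogonal to all divisors. A numerically trivial divisor has a multiple which is algebraically trivial \cite{Mat}, so its class vanishes for every $\ell$.
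\end{proof}

\begin{pg}
We therefore have additive functors $\tau_2,\tau_4:\sB\to\sB$, which send the object \eqref{dec} to $T$ and to $T'\otimes\LL$ respectively. The duality $\mathbb D_3$ preserves $\sB$ and satisfies
\begin{equation}\label{dualtau}
\tau_2\mathbb D_3=\mathbb D_3\tau_4,\qquad\tau_4\mathbb D_3=\mathbb D_3\tau_2 .
\end{equation}
Each $M\in\sB$ is functorially a direct sum of motives $M_w$ of weight $w$.

We view the homotopy categories $K^b(\sA)\subset K^b(\sB)$ as triangulated subcategories of $K^b(\sH)$, closed under isomorphism. The functors $\tau_2$ and $\tau_4$ extend to exact functors on $K^b(\sB)$. The symbol $[M\to N]$ denotes a complex in degrees $0$ and $1$.
\end{pg}

\begin{defn}
An object of $K^b(\sH)$ is \emph{formal} if it is isomorphic to a complex with zero differential.
\end{defn}

\begin{lem}\label{formal}\mbox{}
\begin{enumerate}
\item If $C\in K^b(\sB)$ and both $\tau_2C$ and $\tau_4C$ are formal, then $C$ is formal.
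\item If $u:M\to N$ is a direct sum of morphisms, each zero or split injective, then $[M\to N]$ is formal.
\item On formal complexes there are functors $\mathcal H^a$ with values in $\sH$, and natural isomorphisms $H^w_\ell(\mathcal H^aC)\cong H^a(H^w_\ell C)$.
\item If $(C,d)$ is formal, there is a map $s$ of degree $-1$ on $C$ with $dsd=d$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By Lemma \ref{orth}, $C$ is the sum of $\tau_2C$, $\tau_4C$, and a complex in the semisimple category $\sA$. The last of these is formal.

(2) In a pseudo-abelian category, a split injection is the inclusion of a direct summand.

(3) Choose an isomorphism of $C$ with a complex having zero differential, and let $\mathcal H^aC$ be the term of degree $a$ of the latter. This is functorial, since homotopic maps between complexes with zero differential are equal.

(4) Let $\alpha:C\to C'$ and $\beta:C'\to C$ be homotopy inverse, where $C'$ has zero differential. Write $1-\beta\alpha=ds+sd$, and compose on the right with $d$. As $\alpha d=0$, we get $d=dsd$.
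\end{proof}

\section{Review of Weight Complexes}

\begin{pg}
Let $DM$ be Voevodsky's category of geometric motives over $k$ with coefficients in $\Z[1/p]$. It contains the motive $M(X)$ and the motive with compact supports $M^c(X)$ of each variety $X$. Localization, descent for abstract blow-ups and duality hold for these motives \cite[Ch.~5]{Kel}, \cite{CD1}. For a closed subset $F\subset X$, let $M_F(X)$ be the cone of $M(X-F)\to M(X)$.

Bondarko's weight complex functor is an exact functor from $DM$ to the bounded homotopy category of Chow motives, which is the identity on Chow motives \cite{Bon1}, \cite{Bon2}. It is compatible with tensor products, and hence with duals \cite{Aok}. Passing to contravariant conventions and then to $\sH$, we get an exact functor $DM^{op}\to K^b(\sH)$. Denote the images of $M(X)$, $M^c(X)$ and $M_F(X)$ by $W(X)$, $W_c(X)$ and $W_F(X)$. The cited results give the following properties.

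\begin{enumerate}[(W1)]
\item $W$ is contravariant. $W_c$ is contravariant for proper morphisms and covariant for open immersions. There is a natural map $W_c(X)\to W(X)$, which is an isomorphism for proper $X$. Both complexes equal $h(X)$ when $X$ is smooth projective.
\item For $F\subset X$ closed there are distinguished triangles
\begin{gather*}
W_c(X-F)\to W_c(X)\to W_c(F),\\
W_F(X)\to W(X)\to W(X-F).
\end{gather*}
\item Let $\pi:X'\to X$ be proper, and an isomorphism over the complement of a closed subset $Z$. Put $Z'=\pi^{-1}(Z)$. There is a distinguished triangle
\[
W_{(c)}(X)\to W_{(c)}(X')\oplus W_{(c)}(Z)\to W_{(c)}(Z'),
\]
whose maps are pullbacks, up to sign. If $x\in Z$ is a closed point and $F=\pi^{-1}(x)$, comparison of the squares for $X$ and $X-x$ gives a distinguished triangle
\[
W_x(X)\to W_F(X')\oplus W_x(Z)\to W_F(Z').
\]
\item If $X$ is smooth of pure dimension $d$, then $\mathbb D_d$ exchanges the two triangles of (W2). In particular $W(X)\cong\mathbb D_dW_c(X)$ and $W_F(X)\cong\mathbb D_dW_c(F)$.
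\end{enumerate}
\end{pg}

\begin{pg}\label{ss}
Cohomology with $\Z_\ell$-coefficients extends to a cohomological functor on $DM$, which takes $M(X)$, $M^c(X)$ and $M_F(X)$ to $H^*$, $H^*_c$ and $H^*_F$ \cite[\S7.2]{CD2}. Let $C$ be a weight complex of $M\in DM$, formed of Chow motives with coefficients in $\Z[1/p]$. There is a spectral sequence
\begin{equation}\label{wss}
E_1^{a,w}=H^w(C^a,\Z_\ell)\Longrightarrow H^{a+w}(M,\Z_\ell),
\end{equation}
with $d_1$ induced by the differential of $C$. It is functorial in $M$ from $E_2$ onward \cite[\S2.4]{Bon1}.

After tensoring with $\Q$, this spectral sequence degenerates at $E_2$. Indeed, all the data descend to the perfect closure of a finitely generated field. The differentials are then Galois equivariant, and $E_1^{a,w}\otimes\Q$ is pure of weight $w$ by \cite{Del}. Thus
\begin{equation}\label{gr}
\gr^W_wH^i(M,\Q_\ell)\cong H^{i-w}(H^w_\ell C),
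\end{equation}
functorially in $M$.
\end{pg}

\section{Transcendental Motives of Surfaces and Uniruled Threefolds}

\begin{pg}
Call a morphism of $K^b(\sH)$ an \emph{$\sA$-equivalence} if its cone lies in $K^b(\sA)$. If two of $u$, $v$, $vu$ are $\sA$-equivalences, so is the third. The functors $\tau_2$ and $\tau_4$ take $\sA$-equivalences in $K^b(\sB)$ to isomorphisms.
\end{pg}

\begin{prop}\label{surf}
Let $V$ be a variety of dimension at most two.
\begin{enumerate}
\item If $\dim V\leq1$, then $W_{(c)}(V)\in K^b(\sA)$.
\item If $V^0\subset V$ is open and $\dim(V-V^0)\leq1$, then the three maps
\[
W_c(V^0)\to W_c(V)\to W(V)\to W(V^0)
\]
are $\sA$-equivalences.
\item Let $S$ be a smooth projective model of the union of the two-dimensional components of $V$. Then $W_{(c)}(V)\in K^b(\sB)$, the complex $\tau_4W_{(c)}(V)$ is zero, and $\tau_2W_{(c)}(V)$ is $t(S)$ placed in degree $0$.
\end{enumerate}
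\end{prop}

\begin{proof}
Part (1) is clear for points and smooth projective curves. It follows for $W_c$ by (W2), for $W$ of a smooth curve by (W4), and for $W$ of any curve by applying (W3) to the normalization.

For (2), first let $V^1$ be a dense open subset of a smooth projective surface $S$. The map $W_c(V^1)\to h(S)$ is an $\sA$-equivalence by (W2) and (1). So is its dual $h(S)\to W(V^1)$, and hence so is $W_c(V^1)\to W(V^1)$.

In general, $W_c(V^0)\to W_c(V)$ is an $\sA$-equivalence by (W2). By compactification, Chow's lemma and resolution, there is a proper map $V'\to V$ with $V'$ dense and open in a smooth projective surface $S$, which is an isomorphism over an open set $V^1\subset V^0$ such that $V-V^1$ and $V'-V^1$ have dimension at most one. The map $W(V)\to W(V')$ is an $\sA$-equivalence by (W3). So is $W(V')\to W(V^1)$, by comparison with $h(S)$. Therefore $W(V)\to W(V^1)$ is an $\sA$-equivalence. The same argument applies to $W(V^0)\to W(V^1)$, and it follows that $W(V)\to W(V^0)$ is one too. Finally, in the sequence
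\[
W_c(V^1)\to W_c(V)\to W(V)\to W(V^1),
\]
the outer maps and the composite are $\sA$-equivalences. Hence so is the middle map.

This proves (2). It also connects $W_{(c)}(V)$ to $h(S)$ by $\sA$-equivalences, which proves (3).
\end{proof}

\begin{pg}
For $\dim V\leq2$ we now write $t(V):=\tau_2W(V)=\tau_2W_c(V)$. This is a contravariant functor with values in $\sT$. Restriction identifies $t(V)$ with the direct sum of the $t(V_a)$, where $V_a$ runs through the two-dimensional irreducible components of $V$.
\end{pg}

\begin{lem}\label{split}
Let $g:V'\to V$ be a morphism of varieties of dimension at most two. Then $g^*:t(V)\to t(V')$ is a direct sum of morphisms which are zero or split injective. If $V$ is irreducible, $g^*$ itself is zero or split injective.
\end{lem}

\begin{proof}
Let $V'_b$ be a two-dimensional component of $V'$. The map $t(V)\to t(V'_b)$ factors through $t$ of the closure of $g(V'_b)$. It is therefore zero, unless this closure is a two-dimensional component $V_a$. In that case it factors through the projection to $t(V_a)$. By Proposition \ref{surf}(2), the map $t(V_a)\to t(V'_b)$ is then pullback along a generically finite morphism of smooth projective models. Pushforward divided by the degree is a left inverse.

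Now group the $V'_b$ according to the component which they dominate. This writes $g^*$ as a direct sum of one map out of each $t(V_a)$ and one map out of $0$. The map out of $t(V_a)$ is split injective if some $V'_b$ dominates $V_a$, and is zero otherwise.
\end{proof}

\begin{defn}
A connected smooth projective threefold $Y$ is \emph{good} if one of the following holds.
\begin{enumerate}[(a)]
\item The zero-cycles of $Y$ are supported on a curve.
\item There is a surjective morphism $\phi:Y\to S$ to a smooth projective surface whose geometric generic fiber is rationally chain connected.
\end{enumerate}
\end{defn}

Condition (a) is birationally invariant, since $CH_0$ is \cite[16.1.11]{Ful}.

\begin{lem}\label{model}
If $Y'$ is a uniruled connected smooth projective threefold, there is a birational morphism $Y\to Y'$ with $Y$ good.
\end{lem}

\begin{proof}
Take the quotient of $Y'$ by a covering family of rational curves \cite[IV.4.16, IV.5.2]{Kol}. This gives a dense open set $Y^0\subset Y'$ and a proper surjection $Y^0\to S^0$ with rationally chain connected geometric fibers, where $\dim S^0\leq2$. After shrinking, $S^0$ is open in a smooth projective variety $S$. Choose $Y\to Y'$, an isomorphism over $Y^0$, so that $Y\to S$ is a morphism.

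If $\dim S=2$ we are in case (b). Otherwise choose a curve $C\subset Y$ which maps onto $S$. Each point of $Y^0_\Omega$ is joined to a point of $C_\Omega$ by a chain of rational curves. The points of $Y^0_\Omega$ generate $CH_0(Y_\Omega)$, so we are in case (a).
\end{proof}

\begin{prop}\label{good}
Let $Y$ be good. Then $h(Y)\in\sB$. In case (a) we have $\tau_2h(Y)=0$. In case (b) the map $\phi^*:t(S)\to\tau_2h(Y)$ is an isomorphism.
\end{prop}

\begin{proof}
We let a cycle $\Gamma$ on $Y\times Y$ act by $y\mapsto\mathrm{pr}_{1*}(\Gamma\cdot\mathrm{pr}_2^*y)$. Let $\Omega$ be an algebraic closure of $k(Y)$, and $\eta\in Y(\Omega)$ the generic point. Restriction to the geometric generic point of the first factor takes the diagonal to $[\eta]\in CH_0(Y_\Omega)_\Q$.

Suppose that a cycle $\Gamma$ has the same restriction. Then $\Delta_Y-\Gamma$ is rationally equivalent to a $\Q$-cycle supported on $D\times Y$, for some divisor $D\subset Y$ \cite{BS}. Let $\tilde D\to D$ be a resolution. Proper surjections induce surjections on rational Chow groups, so this cycle lifts to $\tilde D\times Y$. Hence
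\begin{equation}\label{bs}
1-\Gamma\quad\text{factors through}\quad h(\tilde D)\otimes\LL .
\end{equation}
The motive $h(\tilde D)\otimes\LL$ lies in $\sB$ and is killed by $\tau_2$.

In case (a) we may take $\Gamma$ supported on $Y\times C$ with $C$ a curve. Then $\Gamma$ factors through the motive $h(\tilde C)$ of the normalization. By \eqref{bs}, $h(Y)$ is a summand of $h(\tilde C)\oplus(h(\tilde D)\otimes\LL)$. This proves the claim.

In case (b), let $\iota:T\hookrightarrow Y$ be a smooth hyperplane section. The map $\psi=\phi\iota:T\to S$ is surjective, say of degree $n$. Put $u=\frac1n\psi_*\iota^*:h(Y)\to h(S)$, so that $u\phi^*=1$, and take $\Gamma=\phi^*u$. The restriction of $\Gamma$ to $\eta$ is a zero-cycle of degree one on the fiber of $\phi$ through $\eta$. This fiber is rationally chain connected, so the zero-cycle is equivalent to $[\eta]$. By \eqref{bs}, $h(Y)$ is a summand of $h(S)\oplus(h(\tilde D)\otimes\LL)$, and $\tau_2(\phi^*u)=1$.
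\end{proof}

\begin{cor}\label{restrict}
Let $Y$ be a disjoint union of good threefolds, and $E\subset Y$ a locally closed subvariety of dimension at most two. Then the complex $[\tau_2h(Y)\to t(E)]$ given by restriction is formal.
\end{cor}

\begin{proof}
The complex is a direct sum over the components of $Y$, so we may assume $Y$ connected. In case (a) the first term is zero. In case (b) the differential is pullback along the map $E\to Y\to S$, and we conclude by Lemmas \ref{split} and \ref{formal}(2).
\end{proof}

\section{Construction of $M^i(X)$ and $M^i_c(X)$}

\begin{pg}\label{setup}
Let $X$ be any threefold, and choose a compactification $\overline X$. For each three-dimensional component of $\overline X$, choose a birational morphism to it from a smooth projective threefold. Let $Y$ be the disjoint union of these threefolds, and $X'\subset Y$ the preimage of $X$. The map $\pi:X'\to X$ is proper. It is an isomorphism over an open set $U\subset X$ whose preimage is dense in $Y$, and we identify $U$ with this preimage. Put
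\[
Z=X-U,\qquad Z'=X'-U,\qquad D=Y-X',\qquad E=Y-U .
\]
These four varieties have dimension at most two.

If $X$ satisfies condition (I) of Definition \ref{adm}, the components of $Y$ are good, and $\tau_2h(Y)=0$ by Proposition \ref{good}.

If $X$ satisfies (II), Lemma \ref{model} lets us choose the components of $Y$ to be good. Moreover $\pi$ is an isomorphism over each point of codimension one, since $X$ is regular there. So we may take $\dim Z\leq1$, and then $t(Z)=0$.
\end{pg}

\begin{thm}\label{global}
If $X$ is admissible, then $W(X)$ and $W_c(X)$ lie in $K^b(\sB)$ and are formal.
\end{thm}

\begin{proof}
Make the choices of \ref{setup}. We begin with the smooth threefold $X'$. By the triangle $W_c(X')\to h(Y)\to W(D)$ and Propositions \ref{surf} and \ref{good}, $W_c(X')$ lies in $K^b(\sB)$, and
\begin{equation}\label{Xprime}
\tau_2W_c(X')\cong[\tau_2h(Y)\to t(D)],\qquad\tau_4W_c(X')\cong\tau_4h(Y).
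\end{equation}
Both complexes are formal, the first by Corollary \ref{restrict}. Now apply $\mathbb D_3$, using (W4) and \eqref{dualtau}. We find that $W(X')\in K^b(\sB)$, that $\tau_4W(X')$ is formal, and that restriction is an isomorphism $\tau_2h(Y)\to\tau_2W(X')$.

Next consider the triangle of (W3),
\begin{equation}\label{blow}
W_{(c)}(X)\to W_{(c)}(X')\oplus W_{(c)}(Z)\to W_{(c)}(Z').
\end{equation}
It shows that $W_{(c)}(X)\in K^b(\sB)$. The functor $\tau_4$ kills the terms coming from $Z$ and $Z'$, so $\tau_4W_{(c)}(X)\cong\tau_4W_{(c)}(X')$ is formal. By Lemma \ref{formal}(1), it remains to prove that $\tau_2W_{(c)}(X)$ is formal.

\emph{Case (I).} Here $\tau_2h(Y)=0$. Thus $\tau_2W(X')=0$, and \eqref{blow} gives
\[
\tau_2W(X)\cong[t(Z)\to t(Z')].
\]
By \eqref{Xprime} we have $\tau_2W_c(X')\cong t(D)[-1]$. This complex lies in degree $1$, so it has no nonzero map to $t(Z')$, which lies in degree $0$. Therefore \eqref{blow} gives
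\[
\tau_2W_c(X)\cong t(D)[-1]\oplus[t(Z)\to t(Z')].
\]
The differential is $\pm\pi^*$. Both complexes are formal by Lemmas \ref{split} and \ref{formal}(2).

\emph{Case (II).} Here $t(Z)=0$. The triangle \eqref{blow} gives
\[
\tau_2W(X)\cong[\tau_2h(Y)\to t(Z')].
\]
Applying (W2) to $U\subset X$ and then to $U\subset Y$ gives
\[
\tau_2W_c(X)\cong\tau_2W_c(U)\cong[\tau_2h(Y)\to t(E)].
\]
Both complexes are formal by Corollary \ref{restrict}.
\end{proof}

\begin{defn}\label{defM}
For a formal complex $C\in K^b(\sB)$, the motives $\mathcal H^aC$ are summands of objects of $\sB$, and so lie in $\sB$. Put
\[
M^i(C):=\bigoplus_w\,(\mathcal H^{i-w}C)_w .
\]
For an admissible threefold $X$, define $M^i_{(c)}(X):=M^i(W_{(c)}(X))$.
\end{defn}

\begin{pg}
The complex $W_{(c)}(X)$ is functorial in $X$, and does not involve the choices of \ref{setup}. By Lemma \ref{formal}(3) the same is true of $M^i_{(c)}(X)$. That lemma and \eqref{gr} give functorial isomorphisms
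\[
V_\ell M^i_{(c)}(X)\cong\gr^WH^i_{(c)}(X,\Q_\ell).
\]
This proves Theorem \ref{main}(1).
\end{pg}

\begin{rem}
If $k=\overline{\mathbb F}_p$, the weight filtration is split functorially by the generalized eigenspaces of Frobenius. In this case $M^i_{(c)}(X)$ realizes $H^i_{(c)}(X,\Q_\ell)$ itself.
\end{rem}

\section{Construction of $M^i_x(X)$}

The motive of $Y$ does not contribute to cohomology with support in a point. For this reason no hypothesis on the threefold is needed here.

\begin{thm}\label{local}
Let $X$ be any threefold, and $x\in X$ a closed point. Then $W_x(X)$ lies in $K^b(\sB)$ and is formal.
\end{thm}

\begin{proof}
Use the notation of \ref{setup}, shrinking $U$ so that $x\in Z$. Let $F=\pi^{-1}(x)$, a proper variety of dimension at most two. By (W3) there is a triangle
\[
W_x(X)\to W_F(X')\oplus W_x(Z)\to W_F(Z').
\]
We examine its last three terms.

Since $X'$ is smooth, $W_F(X')\cong\mathbb D_3W(F)$. By Proposition \ref{surf} and \eqref{dualtau}, this lies in $K^b(\sB)$, with
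\[
\tau_2W_F(X')=0,\qquad\tau_4W_F(X')\cong\mathbb D_3\,t(F).
\]
The complex $W_x(Z)$ lies in $K^b(\sA)$, because $W(Z)\to W(Z-x)$ is an $\sA$-equivalence.

By (W2), $W_F(Z')$ lies in $K^b(\sB)$ and is killed by $\tau_4$. The restriction $t(Z')\to t(Z'-F)$ is the projection which omits the components of $Z'$ contained in $F$. Hence $\tau_2W_F(Z')\cong t(F)$.

It follows that $W_x(X)\in K^b(\sB)$, and that
\[
\tau_2W_x(X)\cong t(F)[-1],\qquad\tau_4W_x(X)\cong\mathbb D_3\,t(F).
\]
Each of these complexes is concentrated in one degree. Lemma \ref{formal}(1) completes the proof.
\end{proof}

\begin{pg}
Define $M^i_x(X):=M^i(W_x(X))$. A morphism $f:X_1\to X$ with $f^{-1}(x)=\{x_1\}$ carries $X_1-x_1$ into $X-x$, and so induces a map $W_x(X)\to W_{x_1}(X_1)$. Theorem \ref{main}(2) now follows from Lemma \ref{formal}(3) and \eqref{gr}.
\end{pg}

\section{Application to Independence of $\ell$}

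The first proposition is Theorem \ref{main}(3).

\begin{prop}\label{indep}
Let $H^i(\Lambda)$ denote either $H^i_{(c)}(X,\Lambda)$ for an admissible threefold $X$, or $H^i_x(X,\Lambda)$ for an arbitrary threefold. Let $f$ be an endomorphism of $X$, assumed proper in the case of $H^i_c$, and to satisfy $f^{-1}(x)=\{x\}$ in the case of $H^i_x$.
\begin{enumerate}
\item $\det(1-tf^*\mid H^i(\Q_\ell))$ has coefficients in $\Z[1/p]$ and is independent of $\ell$.
\item $H^i(\Z_\ell)$ is torsion-free for all but finitely many $\ell$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The polynomial can be computed on $\gr^WH^i(\Q_\ell)$. There $f^*$ is the realization of an endomorphism of $M^i_{(c)}(X)$ or $M^i_x(X)$. Lemma \ref{trace}, applied to each weight, shows that the polynomial is rational and independent of $\ell$. Its coefficients lie in $\Z_\ell$ for every $\ell\neq p$, since $f^*$ preserves a lattice.

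(2) Consider the spectral sequence \eqref{wss}. The image of $C$ in $K^b(\sH)$ is formal by Theorem \ref{global} or \ref{local}. So by Lemma \ref{formal}(4) there are finitely many $\Q$-cycles which define a map $s$ with $dsd=d$ in every rational realization.

Discard the primes which divide a denominator of these cycles. The terms of $C$ are summands of twisted motives of finitely many smooth projective varieties. By Gabber's theorem \cite{Gab}, we may discard finitely many more primes and assume that $E_1$ is torsion-free. Then $s$ acts on $E_1$, and $dsd=d$ holds there. Thus $ds$ is an idempotent with the same image as $d$. It follows that $E_1/\mathrm{im}(d)$ is torsion-free, and so is its submodule $E_2$.

The differential $d_2$ vanishes after tensoring with $\Q$ and has torsion-free target, so it is zero. By induction the same holds for every $d_r$ with $r\geq2$. Hence $H^i(\Z_\ell)$ has a finite filtration with torsion-free quotients.
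\end{proof}

\begin{cor}\label{frob}\mbox{}
\begin{enumerate}
\item Let $X$ be an admissible threefold over $\overline{\mathbb F}_q$ which is defined over $\mathbb F_q$, with Frobenius endomorphism $\mathrm{Fr}$. For every $i$, the polynomial $\det(1-t\,\mathrm{Fr}^*\mid H^i_{(c)}(X,\Q_\ell))$ lies in $\Z[t]$ and is independent of $\ell$.
\item A threefold which is a $\Q_\ell$-homology manifold of dimension three for one $\ell$ is one for all $\ell$.
\end{enumerate}
\end{cor}

\begin{proof}
For (1), apply Proposition \ref{indep} to $\mathrm{Fr}$, and use the fact that the eigenvalues of Frobenius are algebraic integers \cite[\S4]{Ill}. The condition in (2) says that, at each closed point $x$, the space $H^i_x(X,\Q_\ell)$ has dimension one for $i=6$ and vanishes otherwise. These dimensions are independent of $\ell$ by Proposition \ref{indep}.
\end{proof}

\begin{pg}
We finish by describing what remains to be done for threefolds which are not admissible.
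\end{pg}

\begin{prop}\label{tworanks}
For any threefold $X$, the number $\dim\gr^W_wH^i_c(X,\Q_\ell)$ is independent of $\ell$, except possibly when $w\in\{2,3\}$ and $i\in\{w,w+1\}$.
\end{prop}

\begin{proof}
In the notation of \ref{setup}, let $K$ be the cone of the composite $W_c(X)\to W_c(X')\to h(Y)$. Let $K'$ be the cone of $W_c(Z)\to W_c(Z')$. By (W2), (W3) and the octahedral axiom, there is a triangle
\[
K'\to K\to W(D)\to K'[1].
\]
Hence $K\in K^b(\sB)$ and $\tau_4K=0$. The complex $\tau_2K'$ lies in degrees $-1$ and $0$, and is formal by Lemma \ref{split}. The map $t(D)\to\tau_2K'[1]$ vanishes for degree reasons. So $\tau_2K$ is formal, and we may assume that $K$ has zero differential.

The map $h(Y)\to K$ is now a morphism $u:h(Y)\to K^0$ in $\sH$. Let $u_w$ be its realization in degree $w$. By \eqref{gr} and Lemma \ref{trace}, the number $\dim\gr^W_wH^i_c(X,\Q_\ell)$ is independent of $\ell$ for $i\notin\{w,w+1\}$. For $i\in\{w,w+1\}$ it is a constant minus the rank of $u_w$.

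For $w=0,1,5,6$, the map $u_w$ realizes a morphism of $\sA$, so its rank is independent of $\ell$. The weight $4$ part of $K^0$ is a sum of copies of $\LL^{\otimes2}$. Thus $u_4$ is given by pairing with finitely many divisor classes on $Y$, and its rank is the dimension of their span in $NS(Y)_\Q$. Only $w=2$ and $w=3$ remain.
\end{proof}

\begin{thm}\label{sharp}
Let $\ell$ and $\ell'$ be primes such that $\dim H^2_c(U,\Q_\ell)=\dim H^2_c(U,\Q_{\ell'})$ for every smooth quasi-projective threefold $U$. Let $S$ and $S'$ be connected smooth projective surfaces.
\begin{enumerate}
\item Every morphism $\gamma:h(S)\to h(S')$ has the same rank on $H^2$ for $\ell$ and for $\ell'$.
\item If $S$ is defined over a finite field, the Jordan blocks of Frobenius on $H^2(S,\overline\Q_\ell)$ and on $H^2(S,\overline\Q_{\ell'})$ have the same sizes.
\end{enumerate}
\end{thm}

\begin{proof}
Part (2) follows from (1), applied to $\gamma=Q(\mathrm{Fr}^*)^n$ for all $n$, where $Q\in\Q[t]$ is the squarefree part of the characteristic polynomial of Frobenius on $H^2$.

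To prove (1), write $\kappa(v)$ for the function $\ell\mapsto\dim\ker H^2_\ell(v)$, where $v$ is a morphism of $\sH$. If $v$ lies in $\sB$, then $\kappa(v)-\kappa(\tau_2v)$ is constant, by \ref{catA} and Lemma \ref{orth}. So it suffices to find a smooth quasi-projective threefold $U$ for which $\dim H^2_c(U,\Q_\ell)$ differs from $\kappa(\tau_2\gamma)$ by a constant. We do this in three steps.

\emph{Step 1.} We may assume that $\gamma$ is represented by an integral cycle on $S'\times S$. Over a finite extension of $k(S')$, its generic fiber becomes a sum $\sum_{j=1}^m\epsilon_j[f_j]$ of rational points of $S$, with $\epsilon_j=\pm1$. Choose a smooth projective model $T_0$ of this extension on which the maps $\rho:T_0\to S'$ and $f_j:T_0\to S$ are morphisms. Then $\rho^*\gamma-\sum\epsilon_jf_j^*$ is supported over a curve in $T_0$, so it factors through an object of $\sA$. As $\rho^*$ is split injective,
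\[
\kappa(\tau_2\gamma)=\kappa\Bigl(\sum_j\epsilon_jf_j^*:t(S)\to t(T_0)\Bigr).
\]

\emph{Step 2.} Let $P$ be the product of $m+2$ copies of $S$, indexed by $+,-,1,\dots,m$. Fix a point of $S$ and a smooth ample curve $C\subset S$. Let $g:T\to P$ be the disjoint union of the following maps, in which every unnamed coordinate is the fixed point:
\begin{enumerate}[(i)]
\item for each pair of indices, the inclusion of $C\times C$ in that pair of factors;
\item the diagonal map of $S$ to the factors $(+,-)$, and to the factors $(j,-\epsilon_j)$ for each $j$, where $-\epsilon_j$ is read as one of the indices $\pm$;
\item the map $(f_1,\dots,f_m)$ from $T_0$ to the factors $1,\dots,m$.
\end{enumerate}

The K\"unneth summand $h^2(P)$ is the sum of one copy of $h^2(S)$ for each index and one copy of $h^1(S)^{\otimes2}$ for each pair of indices. The map $h^1(S)\to h^1(C)$ is split injective, by the weak Lefschetz theorem and the semisimplicity of $\sA$. So $h^1(S)^{\otimes2}$ is a summand of $h(C\times C)$, and $h^2(P)\in\sB$.

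Consider the kernel of the realization of $g^*:\tau_2h^2(P)\to t(T)$. The map (i) attached to a pair is injective on the summand attached to that pair. It is zero on the other summands, including the copies of $t(S)$. The kernel therefore consists of the tuples $(y_+,y_-,y_1,\dots,y_m)$ in $V_\ell\,t(S)$ which satisfy
\[
y_++y_-=0,\qquad y_j+y_{-\epsilon_j}=0,\qquad\sum_jf_j^*y_j=0 .
\]
The first two conditions say that $y_-=-y_+$ and $y_j=\epsilon_jy_+$. By Step 1, the dimension of the kernel is $\kappa(\tau_2\gamma)$.

\emph{Step 3.} Lift $g$ to a closed immersion $T\hookrightarrow P\times\mathbb P^N$. Let $B$ be the blow-up along $T$, and put $e=\dim B$. By Bertini's theorem, $e-3$ general hyperplane sections of $B$ cut out a smooth threefold $Y$ which meets the exceptional divisor in a smooth surface $D$. The fibers of the exceptional divisor over $T$ are projective spaces of dimension $e-3$, so $D\to T$ is surjective. As in Lemma \ref{split}, the map $t(T)\to t(D)$ is then split injective.

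By the weak Lefschetz theorem, $H^2(Y,\Q_\ell)=H^2(B,\Q_\ell)$. The latter is the sum of $H^2(P,\Q_\ell)$ and the span of $r$ independent divisor classes, with $r$ independent of $\ell$. Hence the restriction $H^2(Y,\Q_\ell)\to H^2(D,\Q_\ell)$ realizes a morphism
\[
v:h^2(P)\oplus\LL^{\oplus r}\to h(D)
\]
of $\sB$. The map $\tau_2v$ is the composite $\tau_2h^2(P)\to t(T)\to t(D)$. By Step 2, $\kappa(\tau_2v)=\kappa(\tau_2\gamma)$.

Now put $U=Y-D$. With $\Q_\ell$-coefficients there is an exact sequence
\[
H^1(Y)\to H^1(D)\to H^2_c(U)\to H^2(Y)\to H^2(D).
\]
The first arrow realizes a morphism of $\sA$, so the dimension of its cokernel is independent of $\ell$. Therefore $\dim H^2_c(U,\Q_\ell)$ differs by a constant from $\kappa(v)$, and hence from $\kappa(\tau_2\gamma)$.
\end{proof}

\end{document}
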